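\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remintro}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\dv}{div}
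\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\claim}[2]{\medskip\noindent\textbf{Claim #1:} \textit{#2}\par\smallskip\noindent\textit{Proof of Claim #1:}}
\newcommand{\qedclaim}{\null\nobreak\hfill\ensuremath{\blacksquare}}

\title[A short proof of birational isotriviality]{A short proof of the birational isotriviality of the Albanese morphism of a log Calabi--Yau pair with a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R\"osler proved that the Albanese morphism of a log Calabi--Yau pair $(X,\Delta)$ is generically birationally isotrivial if the pair has an effective action of a torus whose dimension $e$ is the codimension of a minimal log canonical center $Z$. We give a short proof, which works directly on $X$ and needs neither a dlt modification nor the Bia\l ynicki--Birula decomposition. By perturbing a single invariant valuation, we show that $(X,\Delta)$ is crepant birational to the product of a klt pair $(Z,B)$ with $(\bP^1,\{0\}+\{\infty\})^e$. It follows that the general Albanese fibers are even crepant birational, which answers a question of R\"osler.
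\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\bC$.

The Albanese morphism of a smooth projective variety with torsion canonical class is a fibration with pairwise isomorphic fibers \cite{Cal57}. This statement is known as the weak Beauville--Bogomolov decomposition. Ambro extended it to klt log Calabi--Yau pairs \cite[Theorem 0.1]{Amb05}, and it remains true for klt pairs with nef anti--canonical class \cite{MW21}. It breaks down for log canonical singularities: Bernasconi, Filipazzi, Patakfalvi and Tsakanikas found an example in which each Albanese fiber is birational to only finitely many others \cite[Theorem 1.3]{BFPT24}. See \cite{Zhu26} for recent positive results on the quasi--Albanese morphism.

R\"osler showed that a large torus of automorphisms rules out this behavior \cite[Theorem A]{Ros26}. The aim of this article is to give a simpler proof of his theorem. The argument keeps track of the boundary at no extra cost, and so yields the following more precise statement.

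\begin{thmletter}\label{thmA}
Let $Z$ be a minimal lc center of a log Calabi--Yau pair $(X,\Delta)$, and put $e=\codim_XZ$. If $\Delta$ is preserved by an $e$--dimensional torus $\bT\subseteq\Aut(X)$, then $\alb_X\colon X\to\Alb_X$ is generically birationally isotrivial.

More precisely, there are a klt log Calabi--Yau pair $(G,B_G)$ and a dense open subset $V\subseteq\Alb_X$ such that, for every closed point $a\in V$, the fiber $(X_a,\Delta|_{X_a})$ is crepant birational to $(G,B_G)\times(\bP^1,\{0\}+\{\infty\})^e$.
\end{thmletter}

\begin{remintro}
The first assertion is exactly \cite[Theorem A]{Ros26}. The second shows that $\alb_X$ is generically \emph{crepant} birationally isotrivial. This answers the second question raised in the introduction of \cite{Ros26}.
\end{remintro}

\subsection{Strategy of proof}

As in \cite{Ros26}, we compare $X$ with $Z\times(\bP^1)^e$ and then apply the klt case to $Z$. The difference lies in how the comparison is made.

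The proof in \cite{Ros26}, the only earlier one we know of, runs an equivariant MMP to reach a dlt model and performs adjunction there. It shows that the minimal center is pointwise fixed by using the finiteness of polarized automorphism groups of klt log Calabi--Yau pairs, and it bounds the fixed locus by an induction on tangent cones. A generalized Bia\l ynicki--Birula decomposition then gives the product structure. Finally, the Albanese morphisms are compared through those of open varieties, using the Hacon--McKernan theorem on rational chain connectedness and results of \cite{BFPT24}.

We need none of these steps. The function field of $X$ is $F(t_1,\dots,t_e)$, where $F$ is the field of invariants. An invariant lc place $v$ with center $Z$ is determined by $v|_F$ and the numbers $v(t_i)$. Our main observation is that \emph{every lc place close to $v$ also has center $Z$}: its center lies in $Z$ by continuity, and $Z$ is minimal. We use this twice.
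\begin{itemize}
\item Perturbing the numbers $v(t_i)$ shows that, on a stable affine chart, all functions of non-zero weight vanish on $Z$. Counting dimensions, we find that $Z$ is normal with function field $F$.
\item Perturbing $v|_F$ shows that the pluricanonical form defining $\Delta$ induces a klt pair on $Z$.
\end{itemize}
Besides the klt case (Theorem \ref{thm:klt}), the proof uses Sumihiro's theorem, equivariant resolution of singularities and basic properties of divisorial valuations. The first three also enter the proof in \cite{Ros26}.

\subsection{Notation}

\begin{itemize}
\item For pairs and their singularities we follow \cite{Kol13}. Boundaries are effective $\bQ$--divisors.
\item A \emph{log Calabi--Yau pair} is a projective lc pair $(X,\Delta)$ with $K_X+\Delta\sim_\bQ0$. As in \cite{Ros26}, we rely on \cite[Theorem 1.2]{Gon13} for the equivalence of this condition with $K_X+\Delta\equiv0$.
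\item An \emph{lc center} is the center of a divisor over $X$ of discrepancy $-1$. In particular, it is a proper subvariety.
\item A \emph{fibration} is a proper morphism $f\colon X\to Y$ with $f_*\cO_X=\cO_Y$. It is \emph{generically birationally isotrivial} if its closed fibers over some dense open subset are pairwise birational.
\item The \emph{Albanese morphism} $\alb_X$ is the universal morphism from $X$ to an abelian variety.
\end{itemize}

\subsection{Acknowledgements}

The first assertion of Theorem \ref{thmA}, the plan of reducing it to the klt case on a minimal lc center, and the fact that this center is pointwise fixed are due to R\"osler \cite{Ros26}. Lemma \ref{lem:gauss} and the idea of twisting an invariant valuation by a cocharacter are standard in K--stability; see \cite[Section 4]{BHJ17} and \cite[Section 2.3, Proposition 3.8]{Li22}. Claim 4 in Proposition \ref{prop:product} is the usual argument for the effectivity of the discriminant in the canonical bundle formula. Minimal lc centers are known in general to be normal and to carry a klt boundary, by the much deeper theory of subadjunction \cite{FG12}, which we do not use.

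\section{Preliminaries}

\subsection{Torus actions}

Let $\bT=\bG_m^e$ act effectively on a normal variety $X$, and put $F\coloneqq\bC(X)^\bT$. A rational function $f$ has \emph{weight} $u\in\bZ^e$ if $\tau^*f=\tau^uf$ for all $\tau\in\bT$. By Sumihiro's theorem \cite[Corollary 2]{Sum74}, $X$ is covered by $\bT$--stable affine open subsets $\Spec R$. Each such ring is graded by weight, $R=\bigoplus_uR_u$.

\begin{lemma}\label{lem:field}
There are $t_1,\dots,t_e$, algebraically independent over $F$, such that $\bC(X)=F(t_1,\dots,t_e)$ and the space of functions of weight $u$ is $Ft^u$. In particular, $\trdeg F=\dim X-e$.
\end{lemma}

\begin{proof}
The weights of non-zero rational functions form a subgroup of $\bZ^e$. If it were proper, some $\tau\neq1$ would act trivially on a ring $R$ as above, hence on $X$. So we can choose $t_i\neq0$ whose weight is the $i$--th basis vector. The weight spaces are then the $Ft^u$. Their sum is direct, so the $t_i$ are algebraically independent over $F$. It contains $R$, so it generates $\bC(X)$.
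\end{proof}

We fix such $t_i$. A valuation $\mu$ of $F$ and a vector $\xi\in\bQ^e$ define the \emph{Gauss valuation} $v_{\mu,\xi}$ of $\bC(X)$ by
\begin{equation}\label{eq:gauss}
v_{\mu,\xi}\Big(\sum_uf_ut^u\Big)\coloneqq\min_{f_u\neq0}\big(\mu(f_u)+\langle u,\xi\rangle\big),\qquad f_u\in F.
\end{equation}

\subsection{Log discrepancies}

We call a valuation of a function field \emph{divisorial} if it is trivial or equals $c\cdot\ord_E$, where $c\in\bQ_{>0}$ and $E$ is a prime divisor on a normal model. Given a non-zero rational $m$--canonical form $\omega$, we set
\[
\ld_\omega(c\cdot\ord_E)\coloneqq c\,\big(1+\tfrac1m\ord_E(\omega)\big),
\]
and we let $\ld_\omega$ vanish on the trivial valuation. If $\dv_X(\omega)=-m\Delta$ on a normal projective model $X$, then $K_X+\Delta\sim_\bQ0$ and $\ld_\omega$ is the log discrepancy function of $(X,\Delta)$. In particular, two pairs defined in this way by the same form are crepant birational. An \emph{lc place} is a non-trivial divisorial valuation $v$ with $\ld_\omega(v)=0$. We recall two standard facts.
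\begin{enumerate}
\item[(V1)] A divisorial valuation of $F(t_1,\dots,t_e)$ restricts to a divisorial valuation of $F$ (apply \cite[Lemma 4.1]{BHJ17} $e$ times).
\item[(V2)] Suppose that, on a smooth model, $\dv(\omega)$ is supported on a simple normal crossing divisor $\sum E_i$. Then a monomial valuation with weights $c_i\in\bQ_{\geq0}$ along the $E_i$ is divisorial, and its log discrepancy is $\sum c_i\ld_\omega(\ord_{E_i})$. This is the discrepancy formula for a weighted blow--up; see \cite[Section 3, Proposition 5.1]{JM12}.
\end{enumerate}

Put $\theta\coloneqq\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_e}{t_e}$. For a non-zero $m$--canonical form $\eta$ of $F$, the product $\eta\,\theta^m$ is a $\bT$--invariant $m$--canonical form of $\bC(X)$.

\begin{lemma}\label{lem:gauss}
Every $\bT$--invariant divisorial valuation $v$ of $\bC(X)$ equals $v_{\mu,\xi}$, where $\mu=v|_F$ is divisorial and $\xi\in\bQ^e$. Conversely, for $\mu$ divisorial and $\xi\in\bQ^e$, the valuation $v_{\mu,\xi}$ is divisorial and
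\[
\ld_{\eta\theta^m}(v_{\mu,\xi})=\ld_\eta(\mu).
\]
\end{lemma}

\begin{proof}
Each term of $f=\sum f_ut^u$ is a $\bC$--linear combination of translates $\tau^*f$, so $v(f_ut^u)\geq v(f)$. Hence $v(f)=\min_uv(f_ut^u)$, which is \eqref{eq:gauss} with $\xi_i=v(t_i)$. By (V1), $\mu$ is divisorial.

Conversely, write $\mu=c\cdot\ord_P$, where $P$ is a smooth prime divisor on a smooth model $Y$ of $F$ (omit $P$ if $\mu$ is trivial). Shrink $Y$ so that $\dv(\eta)$ is supported on $P$. On $Y\times(\bP^1)^e$, the divisor of $\eta\theta^m$ is supported on $P\times(\bP^1)^e$, which has log discrepancy $\ld_\eta(\ord_P)$, and on the divisors $\{t_i=0\}$ and $\{t_i=\infty\}$, which have log discrepancy $0$. By \eqref{eq:gauss}, $v_{\mu,\xi}$ is the monomial valuation with weight $c$ along $P\times(\bP^1)^e$ and weight $|\xi_i|$ along $\{t_i=0\}$ or $\{t_i=\infty\}$, according to the sign of $\xi_i$. Now apply (V2).
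\end{proof}

\begin{lemma}\label{lem:form}
If $(X,\Delta)$ is a log Calabi--Yau pair and $\bT$ preserves $\Delta$, then $\dv_X(\eta\theta^m)=-m\Delta$ for some $m>0$ and some non-zero $m$--canonical form $\eta$ of $F$.
\end{lemma}

\begin{proof}
Choose an $m$--canonical form $\omega$ with divisor $-m\Delta$. Write $\omega=g\,\eta\,\theta^m$, with $g\in\bC(X)$ and $\eta$ a form of $F$. Every translate $\tau^*\omega$ has the same divisor as $\omega$, so it is a constant multiple of $\omega$. Thus $g$ has a weight $w$, and after multiplying $\eta$ by an element of $F$ we may assume that $g=t^w$. Denoting the trivial valuation by $0$, log canonicity and Lemma \ref{lem:gauss} give
\[
0\leq\ld_\omega(v_{0,\xi})=\ld_{\eta\theta^m}(v_{0,\xi})+\tfrac1mv_{0,\xi}(t^w)=\tfrac1m\langle w,\xi\rangle
\]
for all $\xi\in\bQ^e$. Hence $w=0$.
\end{proof}

\subsection{Albanese morphism of klt pairs}

We use the klt case in the following form.

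\begin{theorem}[{\cite[Theorem 0.1]{Amb05}, \cite{Xu20}}]\label{thm:klt}
Let $(Z,B)$ be a klt log Calabi--Yau pair. Then $\alb_Z$ is a fibration, and every translation of $\Alb_Z$ lifts to an automorphism of $(Z,B)$.
\end{theorem}

Ambro proves that $\alb_Z$ is a fibration and that $(Z,B)$ becomes a product over a finite \'etale cover of $\Alb_Z$. The statement on translations is part of the main theorem of \cite{Xu20}. It also follows from Ambro's: lift a constant vector field on $\Alb_Z$ to the product, average over the deck group, and integrate the resulting vector field on $Z$, which is tangent to $\Supp B$.

\section{Proof of main theorem}

Let $(X,\Delta)$, $Z$ and $\bT$ be as in Theorem \ref{thmA}, and let $\omega=\eta\theta^m$ be the form given by Lemma \ref{lem:form}. The minimality of $Z$ enters only through the next lemma.

\begin{lemma}\label{lem:perturb}
Let $\nu$ be a divisorial valuation of $F$ with $\ld_\eta(\nu)\leq0$. Then the set of $(c,\xi)$ such that $v_{c\nu,\xi}$ has center $Z$ is open in $\bQ_{\geq0}\times\bQ^e$.
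\end{lemma}

\begin{proof}
Embed $X$ non-degenerately in a projective space with coordinates $x_i$. Let $Z$ be cut out on $X$ by finitely many forms $g_j$ of degree $d$, none identically zero on $X$. Given a valuation $v$, choose $i$ such that $v(x_i/x_0)$ is minimal. Then $v$ is centered in the chart $\{x_i\neq0\}$, and its center is contained in $Z$ if and only if $v(g_j/x_i^d)>0$ for all $j$, that is,
\[
\min_jv(g_j/x_0^d)>d\cdot\min_iv(x_i/x_0).
\]
For $v=v_{c\nu,\xi}$, both sides are continuous in $(c,\xi)$ by \eqref{eq:gauss}, so this condition is open. When it holds, $v$ is non-trivial, and $0\leq\ld_\omega(v)=c\ld_\eta(\nu)\leq0$ by Lemma \ref{lem:gauss}. The center of $v$ is then an lc center contained in $Z$, so it equals $Z$.
\end{proof}

\begin{proposition}\label{prop:product}
The variety $Z$ is normal, and there are a klt log Calabi--Yau pair $(Z,B)$ and a crepant birational map
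\[
(\pi,t_1,\dots,t_e)\colon(X,\Delta)\dashrightarrow(Z,B)\times(\bP^1,\{0\}+\{\infty\})^e,
\]
where $\pi$ is defined near $Z$ and $\pi|_Z=\id_Z$.
\end{proposition}

\begin{proof}
Take a $\bT$--equivariant log resolution of $(X,\Delta)$ (see \cite[Proposition 3.9.1]{Kol07}). The lc center $Z$ is the image of a stratum of the union of the divisors of log discrepancy $0$ on it. As $\bT$ is connected, it preserves this stratum, and blowing up the stratum gives an invariant lc place with center $Z$. By Lemma \ref{lem:gauss}, this place has the form $v_{\mu,\xi}$ with $\ld_\eta(\mu)=0$.

Let $U=\Spec R$ be any stable affine open subset meeting $Z$, and let $I\subseteq R$ be the ideal of $Z\cap U$.

\claim{1}{We have $R_u\subseteq I$ for all $u\neq0$.}
By Lemma \ref{lem:perturb} with $\nu=\mu$ and $c=1$, the valuation $v_{\mu,\xi-\varepsilon u}$ has center $Z$ for small rational $\varepsilon>0$. In particular, it is non-negative on $R$. So for $0\neq f\in R_u$ we get
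\[
v_{\mu,\xi}(f)=v_{\mu,\xi-\varepsilon u}(f)+\varepsilon\langle u,u\rangle>0,
\]
which means that $f\in I$.\qedclaim

\claim{2}{The map $R_0\to R/I$ is an isomorphism, and $R_0$ is normal with fraction field $F$.}
The map is surjective by Claim 1. Moreover,
\[
\trdeg R_0\leq\trdeg F=\dim X-e=\dim Z=\trdeg R/I.
\]
Dividing by a non-zero prime ideal lowers the transcendence degree, so the map is injective and $F$ is algebraic over $\Frac R_0$. Thus every $f\in F$ has a multiple $bf$, with $0\neq b\in R_0$, which is integral over $R_0$. But $R_0=R\cap F$ is integrally closed in $F$, because $R$ is normal. Hence $F=\Frac R_0$ and $R_0$ is normal.\qedclaim\medskip

The sets $U$ cover $Z$, so $Z$ is normal. Claim 2 also shows that every element of $F^\times$ is a unit at the generic point of $Z$, and that restriction to $Z$ identifies $F$ with $\bC(Z)$. Let $\pi\colon X\dashrightarrow Z$ be the resulting rational map. On each $U$, it is the retraction $\Spec R\to\Spec R_0\cong Z\cap U$. We define
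\[
B\coloneqq-\tfrac1m\dv_Z(\eta).
\]

\claim{3}{We have $\ld_\eta(\nu)>0$ for every non-trivial divisorial valuation $\nu$ of $F$.}
A valuation with center $Z$ vanishes on the units at the generic point of $Z$, so it is trivial on $F$. In particular, $\mu=0$. If $\ld_\eta(\nu)\leq0$, then Lemma \ref{lem:perturb} at the point $(0,\xi)$ shows that $v_{c\nu,\xi}$ has center $Z$ for small rational $c>0$. This is a contradiction, as $v_{c\nu,\xi}$ is non-trivial on $F$.\qedclaim

\claim{4}{The divisor $B$ is effective.}
Let $P\subseteq Z$ be a prime divisor. Choose $U$ meeting $P$, and $0\neq y\in R_0$ vanishing on $P\cap U$. Let $D$ be an irreducible component of $\{y=0\}\subseteq U$ containing $P\cap U$. It is a prime divisor, and it is $\bT$--stable because $y$ is invariant and $\bT$ is connected. Its image $\pi(D)$ is irreducible, contains $P\cap U$ and lies in $\{y=0\}$, so it equals $P\cap U$. Thus $\ord_D|_F=k\cdot\ord_P$ for an integer $k\geq1$, and Lemma \ref{lem:gauss} gives
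\[
k\,(1-\coeff_PB)=\ld_\eta(k\cdot\ord_P)=\ld_\omega(\ord_D)=1-\coeff_D\Delta\leq1.
\]
Hence $\coeff_PB\geq1-\frac1k\geq0$.\qedclaim\medskip

By Claims 3 and 4, $(Z,B)$ is a klt log Calabi--Yau pair. The map $(\pi,t_1,\dots,t_e)$ is birational by Lemma \ref{lem:field}. It is crepant because the boundary on either side is $-\frac1m\dv(\eta\theta^m)$.
\end{proof}

It remains to restrict this product decomposition to the Albanese fibers.

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $A\coloneqq\Alb_X$ and $\beta\coloneqq\alb_X|_Z$. As $A$ contains no rational curves, Proposition \ref{prop:product} shows that $\alb_X$ factors rationally through $\pi$. Since $\pi|_Z=\id_Z$, the factorization is $\alb_X=\beta\circ\pi$.

Write $\beta=h\circ\alb_Z$, with origins chosen so that $h\colon\Alb_Z\to A$ is a homomorphism. We check that $h$ is a fibration. Put $A'\coloneqq\Alb_Z/(\ker h)^0$, and let $q\colon A'\to A$ be the induced finite morphism. The rational map $X\dashrightarrow Z\to A'$ lifts $\alb_X$ through $q$. The closure of its graph lies in $X\times_AA'$, so it is finite and birational over the normal variety $X$, and the lift is a morphism. The universal property of $\alb_X$ now provides a section of $q$. As $q$ is finite and $A'$ is a variety, $q$ is an isomorphism, as required.

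By Theorem \ref{thm:klt}, $\beta$ is therefore a fibration, and every translation of $A$ lifts first to a translation of $\Alb_Z$ and then to an automorphism of $(Z,B)$. So all closed fibers $(Z_a,B|_{Z_a})$ of $\beta$ are isomorphic to a general one, which is a klt log Calabi--Yau pair $(G,B_G)$.

Finally, let $W$ be a smooth projective variety resolving the map of Proposition \ref{prop:product}. The morphisms from $W$ to $X$ and to $Z\times(\bP^1)^e$ are morphisms over $A$. Since $\beta$ is a fibration, so are $W\to A$ and $\alb_X$. For $a$ in a dense open subset $V\subseteq A$, the fiber $W_a$ is a common resolution of the normal varieties $X_a$ and $Z_a\times(\bP^1)^e$, and the log canonical divisors of the two pairs restrict to those of their fibers. Their pullbacks agree on $W$, hence on $W_a$. Thus $(X_a,\Delta|_{X_a})$ is crepant birational to $(G,B_G)\times(\bP^1,\{0\}+\{\infty\})^e$ for every closed point $a\in V$.
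\end{proof}

\section{Examples}

We illustrate Proposition \ref{prop:product} with two surfaces. In the first, $B$ is non-zero although $Z$ meets no other component of $\Delta$.

\begin{example}
Let $E$ be the genus one curve $y^2=p(x)$, where $p$ is a quartic with distinct roots $P_1,\dots,P_4$. Let $X$ be the quotient of $E\times\bP^1$ by $(x,y,s)\mapsto(x,-y,-s)$. Let $\Delta$ and $Z$ be the images of $E\times\{0,\infty\}$ and $E\times\{0\}$, and let $\bG_m$ scale $s$. Then $F=\bC(x)$, and we can take $t=ys$, $m=2$ and $\eta=(dx)^2/p(x)$. Hence $(Z,B)=(\bP^1,\frac12\sum P_i)$. The fibers of $\pi$ over the $P_i$ are double, so the bound in Claim 4 is attained with $k=2$.
\end{example}

In the second, $\pi$ is not a morphism and $h\colon\Alb_Z\to\Alb_X$ is not an isomorphism.

\begin{example}
Let $X\subseteq\bP^3$ be the cone over a smooth plane cubic $E$, let $\Delta\cong E$ be the section at infinity, and let $\bG_m$ scale the rulings. The minimal lc centers are $\Delta$ and the vertex, and Theorem \ref{thmA} applies with $Z=\Delta$. Here $B=0$ and $\pi$ is the projection from the vertex. We have $\Alb_Z\cong E$, whereas $\Alb_X$ is a point because all rulings meet.
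\end{example}

\end{document}
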